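\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[linktocpage]{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Rep}{Rep}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
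\newtheorem{rmk}[thm]{Remark}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\keywords{Equivariant Serre problem, principal bundles, descent, graded Lie algebras}
\subjclass[2020]{14L30, 14R20, 20G15}

\title{Equivariant principal bundles on affine space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The equivariant Serre problem asks whether an equivariant algebraic bundle on a representation of a reductive group $H$ is determined by its fiber at the origin. For abelian $H$ and vector bundles this is a theorem of Masuda, Moser-Jauslin and Petrie.

We solve the problem for abelian $H$ and principal bundles under an arbitrary linear algebraic group $G$, over an algebraically closed field of characteristic zero. The answer is a necessary and sufficient condition on the grading which the fiber at the origin induces on the Lie algebra of the reductive quotient of $G$. Whenever it fails, there is a non-trivial bundle on a plane.

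It follows that the answer is positive for all $G$ exactly when $H$ is the product of a torus and a finite cyclic group. For connected reductive $G$, it is positive for all abelian $H$ exactly when the derived group of $G$ is a product of special linear and symplectic groups.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $k$ be an algebraically closed field of characteristic zero, let $V$ be a finite dimensional representation of a reductive group $H$, and let $G$ be a linear algebraic group. An \emph{equivariant $G$-bundle} on $V$ is a principal $G$-bundle $P \rightarrow V$, locally trivial for the \'etale topology, with a lift of the action of $H$ which commutes with $G$. The action of $H$ on the fiber at the origin is given by a homomorphism $\rho \colon H \rightarrow G$, well defined up to conjugation. We call it the \emph{type} of $P$. The simplest bundle of type $\rho$ is
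\begin{equation}\label{eqn:trivial}
 E_\rho = V \times G, \qquad h \cdot (v,g)=\bigl(hv,\rho(h)g\bigr),
\end{equation}
and we call a bundle of type $\rho$ \emph{trivial} if it is isomorphic to $E_\rho$. The \emph{equivariant Serre problem for principal bundles} is to decide when all such bundles are trivial.

For $H=1$ they are, by the Quillen--Suslin theorem and its extension to principal bundles by Raghunathan \cite{RAG78}. For $G=\GL_n$ and non-abelian $H$ there are counterexamples, due to Schwarz \cite{SCHWARZ}, Knop \cite{KNOP}, and Masuda--Petrie \cite{MP}. For $G=\GL_n$ and abelian $H$, Masuda, Moser-Jauslin and Petrie \cite{MMP} proved that all bundles are trivial, and Krishna--Ravi \cite{KR} extended this to other base rings.

Much less is known if $H$ is non-trivial and $G$ is arbitrary. Over $\mathbb{C}$, all bundles are holomorphically trivial by the equivariant Oka principle of Heinzner--Kutzschebauch \cite{HK}. The closest algebraic result that we know of is due to Biswas, Dey and Poddar \cite{BDP}, who prove triviality when there is a dense orbit. In that case the only invariant functions on the base are the constants.

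Our aim is to solve the problem for all abelian reductive (that is, diagonalizable) groups $H$. We do not assume that $H$ or $G$ is connected. Write $\fg$ for the Lie algebra of the quotient of $G$ by its unipotent radical, with $H$ acting through $\Ad \circ \rho$. For a closed subgroup $C \subseteq H$, the fixed points $\fg^C$ form a reductive Lie algebra which is stable under $H$.

\begin{thm}\label{thm:main}
Let $H$ be a diagonalizable group, let $G$ be a linear algebraic group, and let $\rho \colon H \rightarrow G$ be a homomorphism. The following are equivalent:
\begin{enumerate}
 \item[(i)] On every representation of $H$, every equivariant $G$-bundle of type $\rho$ is trivial;
 \item[(ii)] On every two-dimensional representation of $H$, every equivariant $G$-bundle of type $\rho$ is trivial;
 \item[(iii)] For every closed subgroup $C \subseteq H$, every non-zero $H$-stable semisimple ideal of $\fg^C$ contains a non-zero vector fixed by $H$.
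\end{enumerate}
\end{thm}

\begin{rmk}
For a given representation $V$ we only need (iii) for the stabilizers $C$ of points of $V$ (see Theorem~\ref{thm:triviality}). On a line no condition is needed (see Proposition~\ref{prop:line}). It is not enough to impose (iii) for $C=1$ (see Example~\ref{ex:pauli}).
\end{rmk}

Theorem~\ref{thm:main} has an arithmetic counterpart. Over a field which is not algebraically closed, anisotropic groups can have non-constant torsors on the affine plane, as Ojanguren--Sridharan \cite{OS} and Parimala \cite{PARIMALA} discovered. Raghunathan \cite{RAG89} showed that isotropy is the relevant hypothesis in that setting. Condition~(iii) is an isotropy condition in which $H$ takes the place of the Galois group. The subgroups $C$ appear because $H$ does not act freely.

\subsection{Tori, special groups, and quadratic bundles}

The criterion is easy to evaluate. If we fix $H$, it holds for all $G$ and $\rho$ if and only if $H/H^0$ is cyclic (Corollary~\ref{cor:cyclic}). In particular, all equivariant principal bundles on representations of tori and of finite cyclic groups are trivial. If we fix a connected reductive group $G$, it holds for all $H$ and $\rho$ if and only if $[G,G]$ is a product of groups $\SL_n$ and $\Sp_{2n}$ (Corollary~\ref{cor:special}). This determines the connected reductive structure groups to which the theorem of \cite{MMP} extends.

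For orthogonal groups the criterion becomes a condition on the multiplicities of the characters of order at most two (Corollary~\ref{cor:orthogonal}). Finally, the positive part of Theorem~\ref{thm:main} holds on any affine toric variety with a fixed point, for any diagonalizable group acting through its torus (Corollary~\ref{cor:toric}). This was known for vector bundles \cite{MASUDA,KR}, and for principal bundles when $H$ is the whole torus \cite{BDP}.

\subsection{The method of proof}

The proof in \cite{MMP} reduces to Gubeladze's theorem \cite{GUBELADZE} on the singular quotient of $V$ by $H$. We stay on $V$ and run Quillen's induction \cite{QUILLEN} in the category of rings graded by the characters of $H$. Gubeladze's theorem is not used.

The main step is an equivariant Horrocks theorem (Proposition~\ref{prop:horrocks}). We reglue a bundle on a relative projective line near infinity so that it descends to the base, and we test descent on an associated vector bundle. Regluing with products of unipotent elements is a known technique for isotropic groups, see \cite{RAG89,FP}. In our situation the relevant groups are the centralizers of the stabilizers, which vary from point to point and need not be connected or simply connected. We avoid computing their loop groups by showing that the regluings form a versal family.

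The non-trivial bundles are constructed in \S\ref{section:plane}. The principle behind their non-triviality is that a trivialization of a bundle under an anisotropic group cannot have a pole at infinity. It is familiar from the arithmetic case, see \cite{RAG89,FEDOROV}.

\section{Background}

From now on $H$ is diagonalizable with character group $\Gamma$, and $\rho \colon H \rightarrow G$ is fixed. Until \S\ref{section:proof} we assume that $G$ is reductive, though not necessarily connected. We use two standard facts about fixed points of a diagonalizable group: they are smooth on a smooth scheme over any base, and they are reductive in a reductive group \cite[Propositions~A.8.10 and A.8.12]{CGP}.

\subsection{Graded rings and equivariant bundles}\label{section:graded}

A \emph{graded ring} is a commutative $\Gamma$-graded $k$-algebra $A$, or equivalently an affine $k$-scheme with an action of $H$. All homomorphisms preserve degrees and all polynomial variables are homogeneous. For a subgroup $\Lambda \subseteq \Gamma$ we write $\Lambda^\perp \subseteq H$ for the common kernel of its elements.

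A \emph{graded field} is a non-zero graded ring $K$ whose non-zero homogeneous elements are units. Then $K_0$ is a field, $\supp K=\{\gamma \mid K_\gamma \neq 0\}$ is a subgroup of $\Gamma$, and the non-zero $K_\gamma$ have dimension one over $K_0$. Thus $\Spec K \rightarrow \Spec K_0$ is a torsor under $H/(\supp K)^\perp$. In particular, $K$ is smooth over $K_0$.

Graded fields will arise in two ways. First, the localization $K(x)$ of $K[x]$ at the monic homogeneous polynomials is a graded field. Its support is generated by $\supp K$ and $\deg x$. Second, let $\fp$ be a prime of $A_0$ and put $A_\fp=A \otimes_{A_0} (A_0)_\fp$. The degree zero part of any proper graded ideal of $A_\fp$ lies in $\fp(A_0)_\fp$. Hence $A_\fp$ has a largest proper graded ideal $\fm$, and $A_\fp/\fm$ is a graded field.

A \emph{bundle} on an $H$-scheme (or on a graded ring) is an equivariant principal $G$-bundle. It is \emph{trivial} if it is isomorphic to the bundle $E_\rho$ defined by the formula \eqref{eqn:trivial}. A bundle on $A[x]$ is \emph{extended} if it is isomorphic to the pullback of a bundle on $A$. We write $P(W)$ for the equivariant vector bundle associated to a bundle $P$ and a representation $W$ of $G$.

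It is convenient to use the \emph{twisted action}
\[
 h \ast p = h\, p\, \rho(h)^{-1}
\]
on $P$. Trivializations of $P$ are the same as sections which are equivariant for the twisted action. Similarly, the automorphisms of $E_\rho$ on $A$ form the group $G(A)^H$ of equivariant morphisms $\Spec A \rightarrow G$, where $H$ acts on $G$ by conjugation. If $\xi \in \fg_\gamma$ is nilpotent and $f \in A_{-\gamma}$, then $\exp(\xi \otimes f)$ lies in $G(A)^H$.

Since taking $H$-invariants is exact, an equivariant torsor under an equivariant vector bundle on an affine scheme has an equivariant section. By induction, the same holds for group schemes with a finite equivariant normal series whose quotients are equivariant vector bundles.

\begin{lemma}\label{lemma:rigidity}
Let $C \subseteq H$ be a closed subgroup and let $L$ be the centralizer of $\rho(C)$ in $G$. Let $Y$ be a scheme of finite type over a field $F \supseteq k$, with trivial $C$-action, and let $P$ be a $C$-equivariant $G$-bundle on $Y$. Suppose that $P$ has type $\rho|_C$ at some closed point of each connected component of $Y_{\overline{F}}$. Then the fixed locus $P^C$ of the twisted action is an $L$-torsor on $Y$.
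\end{lemma}

\begin{proof}
We may assume that $F=\overline{F}$. For each homomorphism $\sigma \colon C_F \rightarrow G_F$, the fixed locus of the action twisted by $\sigma$ is smooth over $Y$, so its image $Y_\sigma$ is open. A closed point lies in $Y_\sigma$ exactly if its fiber has type $\sigma$. As $\sigma$ runs through the conjugacy classes, the $Y_\sigma$ therefore form a disjoint open cover of $Y$. The hypothesis now shows that $P^C \rightarrow Y$ is smooth and surjective. Any two points of $P^C$ over the same point of $Y$, with values in any ring, differ by a unique element of $L$.
\end{proof}

\subsection{Graded Lie algebras}

\begin{dfn}
A $\Gamma$-graded reductive Lie algebra $\fl$ is \emph{totally isotropic} if $\fs_0 \neq 0$ for every non-zero graded ideal $\fs$ of $[\fl,\fl]$.
\end{dfn}

For $C=\Lambda^\perp$ we have $\fg^C=\fg_\Lambda$, where $\fg_\Lambda=\bigoplus_{\gamma \in \Lambda}\fg_\gamma$. Condition~(iii) of Theorem~\ref{thm:main} thus says that $\fg_\Lambda$ is totally isotropic for all subgroups $\Lambda \subseteq \Gamma$. The following facts are standard; gradings with $\fs_0=0$ are the special gradings of \cite{HESSELINK}.

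\begin{lemma}\label{lemma:lie}
Let $\fs$ be a $\Gamma$-graded semisimple Lie algebra.
\begin{enumerate}
 \item[(i)] If $\fs$ contains a non-zero homogeneous nilpotent element, then $\fs_0 \neq 0$.
 \item[(ii)] If $\fs$ is totally isotropic, then it is generated by homogeneous nilpotent elements.
 \item[(iii)] If $H/H^0$ is cyclic, then $\fs$ is totally isotropic.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $0 \neq e \in \fs_\gamma$ be nilpotent. The Jacobson--Morozov theorem gives $z$ with $[[e,z],e]=2e$. We can replace $z$ by its component of degree $-\gamma$, and then $[e,z]$ is a non-zero element of $\fs_0$. This proves (i).

For (ii) we may assume that $\fs$ is non-zero and has no non-zero proper graded ideals. The $H$-fixed subgroup of the adjoint group of $\fs$ is reductive with Lie algebra $\fs_0 \neq 0$, so it contains a copy of $\bG_m$. The weight spaces of $\bG_m$ of non-zero weight are graded and consist of nilpotent elements. The subalgebra they generate is normalized by the weight zero space. It is therefore a non-zero graded ideal, hence equal to $\fs$.

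For (iii) it is enough to show that $\fs_0 \neq 0$ if $\fs \neq 0$. If $H^0$ acts non-trivially, its Lie algebra gives a non-zero derivation which commutes with $H$, and this derivation is inner. Otherwise $H$ acts through a finite cyclic group. A generator stabilizes a pair consisting of a Borel subgroup of the adjoint group and a maximal torus in it \cite[Theorem~7.5]{ST68}, so it fixes the sum of the corresponding positive coroots.
\end{proof}

\subsection{Quillen patching}

For equivariant vector bundles, Quillen patching is treated in \cite[\S 8]{KR}, and for torsors without a group action in \cite[\S 5.1]{CES}. We include a proof of the version we need, following Vaserstein's form of the argument (see \cite{LAM}).

\begin{lemma}\label{lemma:patching}
Let $A$ be a graded ring and let $P$ be a bundle on $A[x]$. If $P$ is extended on $A_\fp[x]$ for every prime $\fp$ of $A_0$, then $P$ is extended.
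\end{lemma}

\begin{proof}
Let $y$ be a variable with $\deg y=\deg x$. Write $P_\varphi$ for the pullback of $P$ along $x \mapsto \varphi$, and let
\[
 J=\{a \in A_0 \mid P_{x+ay} \cong P_x \text{ on } A[x,y]\}.
\]
The substitutions $y \mapsto by$ and $x \mapsto x+by$ with $b \in A_0$ show that $J$ is an ideal. If $1 \in J$, then setting $x=0$ shows that $P$ is extended.

Given $\fp$, there is an $a \in A_0 \setminus \fp$ such that $P$ is extended on $A_a[x]$. This gives an isomorphism $P_{x+y} \cong P_x$ on $A_a[x,y]$ which is the identity for $y=0$. Let $I$ be the scheme of isomorphisms between the $G$-bundles underlying $P_{x+y}$ and $P_x$. It is affine and finitely presented over $A[x,y]$, and $H$ acts on it. Our isomorphism and the identity on $A[x]$ define an equivariant point of $I$ with values in
\[
 A[x] \times_{A_a[x]} A_a[x,y] = \varinjlim \bigl( A[x,y] \xrightarrow{\,y \mapsto ay\,} A[x,y] \xrightarrow{\,y \mapsto ay\,} \cdots \bigr).
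\]
It comes from an equivariant point at a finite stage, which means that $a^N \in J$ for some $N$. Hence $J$ is not contained in any prime.
\end{proof}

\section{Trivializing equivariant bundles}

\subsection{Bundles on the affine line}

We use the theorem of Raghunathan and Ramanathan \cite{RR} in the following form. If $F$ is a field of characteristic zero, then every torsor on $\bA^1_F$ under a connected reductive $F$-group is pulled back from $F$. (Their hypothesis that the torsor be trivial over the separable closure is automatic in characteristic zero, by Steinberg's theorem \cite{ST65}.)

\begin{lemma}\label{lemma:degree_zero}
Let $K$ be a graded field and let $\deg t=0$. A bundle $P$ on $K[t]$ which is trivial for $t=0$ is trivial.
\end{lemma}

\begin{proof}
The group $C=(\supp K)^\perp$ acts trivially on $\Spec K[t]$. By Lemma~\ref{lemma:rigidity}, $P^C$ is a torsor under the centralizer $L$ of $\rho(C)$. The twisted action of $H/C$ on $P^C$ is compatible with its action on $L$ by conjugation. Since $\Spec K$ is an $H/C$-torsor over $K_0$, the pair $(L,P^C)$ descends to a reductive $K_0$-group $L'$ and an $L'$-torsor $Y$ on $\bA^1_{K_0}$. The sections of $Y$ are the trivializations of $P$, and $Y$ has a rational point $y$ over $t=0$.

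The affine line is geometrically simply connected, so the finite \'etale cover $Y/(L')^0$ has a section through the image of $y$. Its preimage in $Y$ is an $(L')^0$-torsor which is trivial for $t=0$. It has a section by \cite{RR}.
\end{proof}

To allow a variable of arbitrary degree we use Tannaka duality. Bundles correspond to exact tensor functors $W \mapsto P(W)$ from $\Rep(G)$ to equivariant vector bundles. Exactness is automatic, because $\Rep(G)$ is semisimple.

Suppose that the $P(W)$ carry finite filtrations by subbundles which are natural in $W$ and compatible with tensor products. Then $W \mapsto \gr P(W)$ is again a fiber functor. A \emph{splitting} is a tensor isomorphism $\gr P(-) \rightarrow P(-)$ which respects the filtrations and induces the identity on the associated graded objects. Splittings exist fpqc-locally, and they form a torsor under a group scheme with a canonical finite normal series whose quotients are vector bundles (see \cite[IV.2]{SAAVEDRA} and \cite{ZIEGLER}).

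\begin{prop}\label{prop:line}
Let $K$ be a graded field and let $x$ have arbitrary degree. A bundle $P$ on $K[x]$ which is trivial for $x=0$ is trivial.
\end{prop}

\begin{proof}
Pull $P$ back along $K[x] \rightarrow K(x)[t]$, $x \mapsto tx$, where $\deg t=0$. The result is trivial by Lemma~\ref{lemma:degree_zero}. Setting $t=1$, we see that $P$ is trivial on $K(x)$, hence on $K[x]_g$ for some monic homogeneous $g$. Let $H$ act on $\pi \colon \bP^1_K \rightarrow \Spec K$ by extending the action on the affine line. Gluing $P$ to the trivial bundle on $\bP^1_K \setminus \{g=0\}$ gives a bundle $\overline{P}$ on $\bP^1_K$.

An equivariant vector bundle $\mathcal{E}$ on $\bP^1_K$ has the same splitting type on all fibers of $\pi$, since $\Spec K$ is a homogeneous space over $K_0$. As $K$ is reduced, cohomology and base change shows that
\[
 \Fil^i \mathcal{E}=\operatorname{im}\Bigl( \pi^\ast \pi_\ast \bigl(\mathcal{E}(-i\infty)\bigr) \otimes \mathcal{O}(i\infty) \rightarrow \mathcal{E} \Bigr)
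\]
is an equivariant subbundle. On each fiber it is the sum of the summands of degree at least $i$. This filtration is natural and compatible with tensor products, as we can check on fibers. Moreover, $(\gr^i \mathcal{E})(-i\infty)$ is canonically the pullback of its direct image.

The line bundle $\mathcal{O}(\infty)$ has a canonical equivariant trivialization on the affine line. It follows that the tensor functor $W \mapsto \gr \overline{P}(W)$, restricted to $\Spec K[x]$, is pulled back from $K$. The torsor of splittings on $\Spec K[x]$ is equivariant, so it has an equivariant section by \S\ref{section:graded}. Therefore $P$ is extended. Since it is trivial for $x=0$, it is trivial.
\end{proof}

\subsection{Descent along the projective line}

We fix a faithful representation $W$ of $G$. Recall that in a family of vector bundles on $\bP^1$, the trivial ones are parametrized by an open subset of the base.

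\begin{lemma}\label{lemma:descent}
Let $B$ be a noetherian graded ring with a largest proper graded ideal $\fm$, and let $Q$ be a bundle on $\pi \colon \bP^1_B \rightarrow \Spec B$. Suppose that the vector bundle underlying $Q(W)$ is trivial on the fiber over some geometric point of $\Spec B/\fm$. Then $Q$ is the pullback of a bundle on $B$.
\end{lemma}

\begin{proof}
The locus in $\Spec B$ over which the fibers of $Q(W)$ are non-trivial is closed and $H$-stable, so its radical ideal is graded. This ideal is not contained in $\fm$, so the locus is empty. Hence $M=\pi_\ast Q(W)$ is an equivariant vector bundle and $\pi^\ast M \cong Q(W)$.

Let $Z$ be the quotient of the frame bundle of $M$ by $G$. It is affine over $B$, because $\GL(W)/G$ is affine. The reduction $Q$ of $\pi^\ast M$ is given by an equivariant $B$-morphism $\bP^1_B \rightarrow Z$. Such a morphism factors through an equivariant section of $Z$.
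\end{proof}

The next proposition is the only step in this section which uses total isotropy directly.

\begin{prop}\label{prop:horrocks}
Let $K$ be a graded field, let $A=K[x_1,\ldots,x_r]$, and let $x$ be a further variable. Assume that $\fg_\Lambda$ is totally isotropic whenever $\Lambda$ is generated by $\supp K$, by $\deg x$, and by some of the $\deg x_i$. Let $Q$ be a bundle on the projective line $\bP^1_A$ with coordinate $x$ such that:
\begin{enumerate}
 \item[(i)] $Q$ is trivial on $U=\bP^1_A \setminus \{g=0\}$ for some monic homogeneous $g \in K[x]$;
 \item[(ii)] $Q$ is trivial on the closed subscheme $\bP^1_K$ defined by $x_1=\cdots=x_r=0$.
\end{enumerate}
Then the restriction of $Q$ to $\Spec A[x]$ is extended.
\end{prop}

\begin{proof}
We may assume that $x$ divides $g$. Fix a trivialization on $U$. If $B$ is a graded $A$-algebra and $e \in G(B[x^{\pm 1}])^H$, we can reglue the restrictions of $Q$ to $\bA^1_B$ and to $U_B$ by means of $e$. This gives a bundle $Q^e$ on $\bP^1_B$ which agrees with $Q$ on $\bA^1_B$.

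Let $\fp$ be a prime of $A_0$ and let $\kappa=A_\fp/\fm$ be the associated graded field. Let $\Omega$ be an algebraic closure of $\kappa_0$ and choose an $\Omega$-point $a$ of the $\kappa_0$-scheme $\Spec \kappa$. By Lemmas~\ref{lemma:patching} and \ref{lemma:descent}, it is enough to find $e \in G(A_\fp[x^{\pm 1}])^H$ such that $Q^e(W)$ is a trivial vector bundle on the fiber over $a$.

The stabilizer of $a$ is $H_a=(\supp \kappa)^\perp$, so the fiber $Q_a$ is an $H_a$-equivariant $G$-bundle on $\bP^1_\Omega$. Its equivariant first order deformations are classified by
\[
 T=H^1\bigl(\bP^1_\Omega,Q_a(\fg)\bigr)^{H_a}.
\]
Let $\Lambda$ be generated by $\supp\kappa$ and $\deg x$. The group $\supp \kappa$ is generated by $\supp K$ and the degrees of those $x_i$ which are non-zero in $\kappa$. Hence $\fl=\fg_\Lambda$ is totally isotropic. We put
\[
 \fs=[\fl,\fl] \qquad \text{and} \qquad \mathfrak{L}=\bigl(\fs \otimes \kappa[x^{\pm 1}]\bigr)_0 .
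\]
Evaluation at $a$ identifies $\mathfrak{L} \otimes_{\kappa_0} \Omega$ with $(\fs \otimes \Omega[x^{\pm 1}])^{H_a}$. Using the trivialization on $U$, we regard the elements of this space as \v{C}ech cocycles for the affine cover $\{\bA^1_\Omega,U_a\}$ of $\bP^1_\Omega$.

\smallskip
\noindent\emph{Step 1: the map $\mathfrak{L} \otimes_{\kappa_0} \Omega \rightarrow T$ is surjective.}
The subgroup $C=\Lambda^\perp$ of $H_a$ acts trivially on $\bP^1_\Omega$. By Lemma~\ref{lemma:rigidity}, $Q_a^C$ is a torsor under the centralizer $L$ of $\rho(C)$, whose Lie algebra is $\fl$. Thus
\[
 Q_a(\fg)^C=Q_a^C(\fl)=Q_a^C(\mathfrak{z}) \oplus Q_a^C(\fs),
\]
where $\mathfrak{z}$ is the center of $\fl$. The group $L$ acts on $\mathfrak{z}$ through $L/L^0$, and $\bP^1_\Omega$ is simply connected. The first summand is therefore a trivial vector bundle, and $T=H^1(\bP^1_\Omega,Q_a^C(\fs))^{H_a}$.

Every function on $\bA^1_\Omega \cap U_a$ is the sum of a polynomial in $x$ and a function on $U_a$. So $\fs \otimes \Omega[x^{\pm 1}]$ surjects onto $H^1(\bP^1_\Omega,Q_a^C(\fs))$. Taking $H_a$-invariants proves the claim.

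\smallskip
\noindent\emph{Step 2: a versal family of regluings.}
Let $\mathcal{N} \subseteq \mathfrak{L}$ be the set of elements $\xi \otimes f$ with $\xi \in \fs_\gamma$ nilpotent and $f \in \kappa[x^{\pm 1}]_{-\gamma}$ for some $\gamma$. Every element of $\Lambda$ is the degree of a homogeneous unit of $\kappa[x^{\pm 1}]$. Together with Lemma~\ref{lemma:lie}(ii), this shows that $\mathcal{N}$ generates the Lie algebra $\mathfrak{L}$.

Let $\mathcal{G} \subseteq G(\kappa[x^{\pm 1}])^H$ be the group generated by $\exp(\mathcal{N})$. The $\kappa_0$-span of $\Ad(\mathcal{G})\mathcal{N}$ in $\mathfrak{L}$ is stable under $\exp(c \ad \eta)$ for all $c \in k$ and $\eta \in \mathcal{N}$. These operators are polynomial in $c$, so the span is stable under $\ad \eta$. It is therefore all of $\mathfrak{L}$. By Step~1 we can choose $\eta_1,\ldots,\eta_N \in \Ad(\mathcal{G})\mathcal{N}$ whose classes $[\eta_i]$ span $T$. Put
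\[
 e(\tau)=\exp(\tau_1\eta_1)\cdots\exp(\tau_N\eta_N).
\]
Note that $e(\tau) \in \mathcal{G}$ for $\tau \in \kappa_0^N$. Evaluating at $a$ and regluing, we get a family $Q_a^{e(\tau)}$ of $H_a$-equivariant bundles on $\bP^1_\Omega$, parametrized by $\tau \in \bA^N_\Omega$.

We claim that every $H_a$-equivariant deformation $R$ of $Q_a$ over $\Omega[[t]]$ is formally induced from this family. That is, there are $\tau(t) \in (t\Omega[[t]])^N$ and compatible isomorphisms $Q_a^{e(\tau(t))} \cong R$ modulo all powers of $t$. Suppose that we have $\tau(t)$ and an isomorphism modulo $t^j$, where $j \geq 1$. The obstruction to lifting it to an equivariant isomorphism modulo $t^{j+1}$ lies in $T$, since taking invariants is exact. Replacing $\tau(t)$ by $\tau(t)+t^jc$ with $c \in \Omega^N$ multiplies the gluing map by $1+t^j\sum c_i\eta_i$ modulo $t^{j+1}$. Up to sign, this changes the obstruction by $\sum c_i[\eta_i]$. We can thus make the obstruction vanish, and the claim follows by induction.

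\smallskip
\noindent\emph{Step 3: the general regluing has trivial associated vector bundle.}
Let $O \subseteq \bA^N_\Omega$ be the open set where $Q_a^{e(\tau)}(W)$ is trivial. Let $a_t$ be the point of $\Spec A$ which agrees with $a$ on $K$ and has coordinates $x_i(a_t)=(1+t)x_i(a)$. These points are fixed by $H_a$, so the $Q_{a_t}$ form a family of $H_a$-equivariant bundles parametrized by $t \in \bA^1_\Omega$. By (ii), the vector bundle $Q_{a_t}(W)$ is trivial for $t=-1$. Hence it is trivial at the generic point of $\bA^1_\Omega$.

Let $R$ be the restriction of this family to $\Omega[[t]]$, and choose $\tau(t)$ as in Step~2. By Grothendieck's existence theorem, $Q_a^{e(\tau(t))}(W)$ and $R(W)$ are isomorphic on $\bP^1_{\Omega[[t]]}$. So $\tau(t)$ sends the generic point of $\Spec \Omega[[t]]$ to $O$, and $O$ is non-empty.

\smallskip
Since $\kappa_0$ is infinite, $O$ contains a point $\tau \in \kappa_0^N$. The element $e(\tau) \in \mathcal{G}$ is a product of elements $\exp(\xi \otimes f)$ with $\xi \otimes f \in \mathcal{N}$. Lifting each $f$ to a homogeneous element of $A_\fp[x^{\pm 1}]$ gives the required element of $G(A_\fp[x^{\pm 1}])^H$.
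\end{proof}

\subsection{The triviality theorem}

\begin{thm}\label{thm:triviality}
Let $V$ be a representation of $H$ such that $\fg^{H_v}$ is totally isotropic for the stabilizer $H_v$ of every $v \in V$. Then every bundle of type $\rho$ on $V$ is trivial.
\end{thm}

\begin{proof}
Choose homogeneous coordinates $x_1,\ldots,x_n$ on $V$. The stabilizers are the groups $\Lambda^\perp$ where $\Lambda$ is generated by some of the $\deg x_i$. The theorem is therefore the case $K=k$ of the following statement.

\emph{Let $K$ be a graded field, and assume that $\fg_\Lambda$ is totally isotropic whenever $\Lambda$ is generated by $\supp K$ and some of the $\deg x_i$. Then every bundle $P$ on $K[x_1,\ldots,x_n]$ which is trivial for $x_1=\cdots=x_n=0$ is trivial.}

We prove this for all $K$ by induction on $n$, the case $n=0$ being clear. Put $x=x_n$ and $A=K[x_1,\ldots,x_{n-1}]$. By Proposition~\ref{prop:line} there is a trivialization $\beta$ of $P$ on the axis $\Spec K[x]$. The induction hypothesis for the graded field $K(x)$ then gives a trivialization $\alpha$ of $P$ on $K(x)[x_1,\ldots,x_{n-1}]$. After composing $\alpha$ with an element of $G(K(x))^H$, we may assume that it agrees with $\beta$ on $\Spec K(x)$.

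For a suitable monic homogeneous $g \in K[x]$, the trivialization $\alpha$ is defined on $A[x]_g$ and agrees with $\beta$ on $K[x]_g$. We use it to glue $P$ to the trivial bundle on $\bP^1_A \setminus \{g=0\}$. The resulting bundle satisfies Condition~(i) of Proposition~\ref{prop:horrocks} by construction, and Condition~(ii) because $\alpha$ agrees with $\beta$. So $P$ is the pullback of its restriction to $x=0$. This restriction is trivial by the induction hypothesis for $K$.
\end{proof}

\section{Non-trivial bundles on the plane}\label{section:plane}

\subsection{The construction}

\begin{thm}\label{thm:plane}
If $\fg_\Lambda$ is not totally isotropic for some subgroup $\Lambda \subseteq \Gamma$, then there is a non-trivial bundle of type $\rho$ on a two-dimensional representation of $H$.
\end{thm}

We first choose the representation. Let $\fs$ be a non-zero graded semisimple ideal of $\fg_\Lambda$ with $\fs_0=0$, and pick $\gamma,\delta$ with $[\fs_\gamma,\fs_\delta] \neq 0$. A homogeneous element whose degree has infinite order is nilpotent, so $\gamma$ and $\delta$ have finite order by Lemma~\ref{lemma:lie}(i). Let $\Lambda'$ be the group they generate. Then $\fs \cap \fg_{\Lambda'}$ is a non-abelian graded ideal of the reductive Lie algebra $\fg_{\Lambda'}$. Its derived algebra is a non-zero graded semisimple ideal with trivial degree zero part.

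We may therefore assume that $\Lambda$ is a product of two finite cyclic groups. Put $C=\Lambda^\perp$ and write $H/C=\mu_m \times \mu_n$. We let $H$ act on $V=\bA^2$ and on $X=\bP^1 \times \bA^1$ through
\[
 (\zeta,\omega)\cdot(x,y)=(\zeta x,\omega y).
\]
Let $L$ be the centralizer of $\rho(C)$ and let $S \subseteq L^0$ be the connected normal subgroup with Lie algebra $\fs$. Conjugation by $\rho$ gives an action $\theta$ of $\mu_m \times \mu_n$ on $S$.

\begin{lemma}\label{lemma:cocharacters}
There are a non-trivial cocharacter $\nu$ of $S$ which is fixed by $\mu_n$ and a $\mu_n$-equivariant morphism $c \colon \bA^1 \rightarrow S$ such that $\nu'=c(1)\,\nu\, c(1)^{-1}$ is fixed by $\mu_m$.
\end{lemma}

\begin{proof}
Each of the cyclic groups $\mu_n$ and $\mu_m$ stabilizes a pair consisting of a Borel subgroup of $S$ and a maximal torus in it \cite[Theorem~7.5]{ST68}. Let $\nu$ and $\nu'$ be the sums of the positive coroots of these two pairs. They are fixed by $\mu_n$ and $\mu_m$ respectively, and they are conjugate under $S$.

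It remains to see that every element of $S(k)$ is the value at $1$ of a $\mu_n$-equivariant morphism $\bA^1 \rightarrow S$. These values form a subgroup. If $\xi \in \fs$ is nilpotent and $\theta_\omega(\xi)=\omega^j\xi$ for all $\omega \in \mu_n$, with $j \geq 0$, then $y \mapsto \exp(y^j\xi)$ is equivariant. So our subgroup contains $\exp(k\xi)$. By Parts~(ii) and (iii) of Lemma~\ref{lemma:lie}, applied to $\mu_n$, such elements $\xi$ generate $\fs$. The connected groups $\exp(k\xi)$ generate a closed subgroup of $S$, which must then be $S$.
\end{proof}

Cover $X$ by the open sets
\[
 U_0=(\bP^1 \setminus \mu_m) \times \bA^1, \qquad U_\zeta=\bigl((\bA^1 \setminus \mu_m) \cup \{\zeta\}\bigr) \times \bA^1 \quad (\zeta \in \mu_m).
\]
Define $g_\zeta \colon U_0 \cap U_\zeta \rightarrow S$ by
\begin{equation}\label{eqn:transition}
 g_\zeta(x,y)=\theta_\zeta\bigl(c(y)\,\nu(\zeta^{-1}x-1)\bigr).
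\end{equation}
Distinct sets $U_\zeta$ meet only inside $U_0$. So there is a principal $G$-bundle $P$ on $X$ whose local sections are the families of $G$-valued maps $\sigma_0$, $\sigma_\zeta$ on these charts with $\sigma_0=g_\zeta\sigma_\zeta$. By Lemma~\ref{lemma:cocharacters} we have
\[
 g_{h\zeta}(hz)=\rho(h)g_\zeta(z)\rho(h)^{-1}
\]
for all $h \in H$. The formula \eqref{eqn:trivial}, applied in the charts, therefore makes $P$ an equivariant bundle. It is trivial on $U_0$, which contains the origin, so $P|_V$ has type $\rho$.

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Let $\mathcal{S}$ be the vector bundle on $X$ with fiber $\fs$ and transition functions $\Ad g_\zeta$. Since $\mu_m$ fixes $\nu'$, we have
\[
 g_\zeta(x,1)=\nu'(\zeta^{-1}x-1)\,\theta_\zeta\bigl(c(1)\bigr).
\]
The constant factors can be absorbed in the trivializations on the $U_\zeta$. So the restriction of $\mathcal{S}$ to $\bP^1 \times \{1\}$ is a sum of line bundles of degrees $-mw$, where $w$ runs through the weights of $\nu'$ on $\fs$. Some of these weights are non-zero. Hence $\mathcal{S}$ is not a trivial vector bundle.

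Suppose that $P|_V$ has a trivialization $(\sigma_0,\sigma_\zeta)$. Equivariance under $C$ shows that these maps take values in $L$. The element $\sigma_0(0,0)$ commutes with $\rho(H)$, so we can multiply on the right by its inverse and assume that $\sigma_0(0,0)=1$. By connectedness, $\sigma_0$ and the $\sigma_\zeta$ then take values in $L^0$. This group acts on $\fs$ by inner automorphisms, and we obtain a trivialization of $\mathcal{S}|_V$. We will reach a contradiction by extending it to $X$.

The entries of $\Ad\sigma_0|_{\fs}$ lie in $k[x,y,(x^m-1)^{-1}]$. Expanding them in $k[y]((x^{-1}))$ gives
\[
 \Ad \sigma_0|_{\fs}=\sum_{i \leq d}\sum_{j \geq 0} N_{ij}x^iy^j .
\]
Each $N_{ij}$ is a homogeneous endomorphism of $\fs$, since $\sigma_0$ is equivariant. Choose first $d$ maximal and then $b$ minimal such that $N=N_{db}$ is non-zero.

Assume that $d>0$. Let $f$ be an $S$-invariant form of degree $q>0$ on $\fs$ and let $\xi \in \fs$. The coefficient of $x^{qd}y^{qb}$ in $f(\Ad(\sigma_0)\xi)$ is $f(N\xi)$. But $f(\Ad(\sigma_0)\xi)=f(\xi)$ is constant, so $f(N\xi)=0$. The common zeros of these forms are the nilpotent elements. Thus the image of $N$ is a non-zero graded subspace of $\fs$ consisting of nilpotent elements. This contradicts Lemma~\ref{lemma:lie}(i), because $\fs_0=0$.

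Hence $d \leq 0$, and $\Ad \sigma_0|_{\fs}$ is regular on all of $U_0$. Its determinant is $1$, so the trivialization of $\mathcal{S}|_V$ extends to $X$.
\end{proof}

\subsection{Proof of the main theorem}\label{section:proof}

We now allow $G$ to be any linear algebraic group, with unipotent radical $R$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (i) implies (ii).

Assume (iii) and let $P$ be a bundle of type $\rho$ on a representation $V$. By Theorem~\ref{thm:triviality}, the $G/R$-bundle $P/R$ has a section which is equivariant for the twisted action. Its preimage in $P$ is an equivariant $R$-torsor, where $H$ acts on $R$ by conjugation. The quotients of the derived series of $R$ are representations of $H$. By \S\ref{section:graded}, this torsor has an equivariant section, which trivializes $P$. So (iii) implies (i). The same argument extends Proposition~\ref{prop:line} and Theorem~\ref{thm:triviality} to arbitrary $G$.

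Finally, suppose that (iii) fails. By Mostow's theorem, $\rho(H)$ lies in a Levi subgroup $G' \cong G/R$ of $G$. Theorem~\ref{thm:plane} gives a non-trivial $G'$-bundle of type $\rho$ on a plane. The induced $G$-bundle is non-trivial as well, since its quotient by $R$ is the original bundle. So (ii) fails.
\end{proof}

\section{Applications}

\subsection{Fixing the acting group}

\begin{example}\label{ex:pauli}
Let $\ell$ be a prime and let $u,v \in \GL_\ell(k)$ satisfy $u^\ell=v^\ell=1$ and $uv=\zeta vu$, where $\zeta$ is a primitive $\ell$-th root of unity. They define a homomorphism $\mu_\ell^2 \rightarrow \PGL_\ell$. Since $u$ and $v$ generate the matrix algebra, $\mathfrak{sl}_\ell$ has no non-zero fixed vectors. So Condition~(iii) fails.

Now use $u \otimes 1$ and $v \otimes 1$ to define $\mu_\ell^2 \rightarrow \PGL(k^\ell \otimes k^2)$. The image does not lie in a torus. But the fixed vector $1 \otimes \operatorname{diag}(1,-1)$ has a non-zero component in every simple ideal of every $\fg^C$. So Condition~(iii) holds, and all bundles of this type are trivial.

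Finally, extend this homomorphism to $\mu_\ell^2 \times \bG_m$ by $t \mapsto 1 \otimes \operatorname{diag}(t,1)$. Then $\fg$ itself is still totally isotropic. For $C=\bG_m$, however, the derived algebra $\mathfrak{sl}_\ell \times \mathfrak{sl}_\ell$ of $\fg^C$ has no non-zero fixed vectors, so there are non-trivial bundles again.
\end{example}

\begin{cor}\label{cor:cyclic}
Let $H$ be diagonalizable. All equivariant principal bundles on all representations of $H$ are trivial, for all linear algebraic structure groups, if and only if $H/H^0$ is cyclic.
\end{cor}

\begin{proof}
If $H/H^0$ is cyclic, then Condition~(iii) always holds by Lemma~\ref{lemma:lie}(iii). Otherwise $H$ surjects onto $\mu_\ell^2$ for some prime $\ell$, and we can use the first homomorphism of Example~\ref{ex:pauli}.
\end{proof}

\subsection{Fixing the structure group}

\begin{cor}\label{cor:special}
Let $G$ be connected and reductive. All equivariant $G$-bundles on all representations of all diagonalizable groups are trivial if and only if $[G,G]$ is a direct product of groups $\SL_n$ and $\Sp_{2n}$.
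\end{cor}

\begin{proof}
Suppose that $[G,G]$ has this form, and let $Z$ be the connected center of $G$. Given $\rho$, the group $Z\rho(H) \cap [G,G]$ is diagonalizable. Decomposing the standard representations of the factors into weight spaces shows that it lies in a torus of $[G,G]$. Hence $\rho(H)$ lies in a maximal torus of $G$. The Lie algebra of this torus is fixed by $H$ and is a Cartan subalgebra of every $\fg^C$. So Condition~(iii) holds.

If $[G,G]$ does not have this form, then $G$ has a torsion prime. By \cite[Theorem~2.28]{ST75} it contains a finite abelian subgroup $D$ which lies in no torus. Let $C$ be a maximal torus of the centralizer of $D$, let $H=DC$, and let $\rho$ be the inclusion. The centralizer $M$ of $C$ is connected, reductive, and contains $D$, so $[M,M] \neq 1$. Since $C$ is maximal and $C \cap [M,M]$ is finite, the centralizer of $D$ in $[M,M]$ contains no non-trivial torus. Being reductive, it is finite. Thus $[\fg^C,\fg^C]$ is non-zero and has no non-zero $H$-fixed vectors.
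\end{proof}

Equivariant bundles for the orthogonal group are equivariant vector bundles with a non-degenerate invariant quadratic form. Their types are orthogonal representations of $H$.

\begin{cor}\label{cor:orthogonal}
Let $W$ be an orthogonal representation of a diagonalizable group $H$. There is a non-trivial equivariant quadratic bundle of type $W$ on some representation of $H$ if and only if there are distinct $\alpha,\beta,\gamma \in \Gamma$ with $2\alpha=2\beta=2\gamma=0$ such that
\[
 \dim W_\alpha=\dim W_\beta=\dim W_\gamma=1 \qquad \text{and} \qquad \dim W_{\alpha+\beta+\gamma} \leq 1 .
\]
\end{cor}

\begin{proof}
For a coset $c \in \Gamma/\Lambda$, let $W_c$ be the sum of the weight spaces with weights in $c$. Then $\mathfrak{so}(W)_\Lambda$ is the product of the algebras $\mathfrak{gl}(W_c)$, one for each pair $\{c,-c\}$ with $c \neq -c$, and the algebras $\mathfrak{so}(W_c)$ with $c=-c$. The former have a Cartan subalgebra of degree zero, and the latter are abelian if $\dim W_c \leq 2$. So only the factors $\mathfrak{so}(W_c)$ with $\dim W_c \geq 3$ matter.

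If $W_c$ has a non-zero homogeneous isotropic vector, then it contains a graded hyperbolic plane. The special orthogonal group of this plane commutes with $H$ and acts non-trivially on every simple ideal of $\mathfrak{so}(W_c)$. So this factor is totally isotropic. Otherwise all weights of $W_c$ have order at most two and multiplicity one, and then $\mathfrak{so}(W_c)_0=(\bigwedge^2 W_c)_0=0$.

Condition~(iii) therefore fails exactly if some coset of some subgroup contains at least three weights of $W$, and all weights in this coset have order at most two and multiplicity one. Any three of them satisfy the stated conditions, since their sum lies in the same coset. Conversely, given $\alpha$, $\beta$ and $\gamma$, the set $\{\alpha,\beta,\gamma,\alpha+\beta+\gamma\}$ is such a coset.
\end{proof}

\subsection{Affine toric varieties}

\begin{cor}\label{cor:toric}
Let $X$ be a normal affine toric variety with torus $T$ and with a $T$-fixed point $o$. Let a diagonalizable group $H$ act on $X$ through a homomorphism $H \rightarrow T$. If $\rho \colon H \rightarrow G$ satisfies Condition~(iii) of Theorem~\ref{thm:main}, then every equivariant $G$-bundle $P$ on $X$ with type $\rho$ at $o$ is trivial.
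\end{cor}

\begin{proof}
By \cite{COX} there are a surjection of tori $\widetilde{T} \rightarrow T$ with kernel $D$ and a representation $V$ of $\widetilde{T}$ with $X=\Spec k[V]^D$. The origin maps to $o$. The group $\widetilde{H}=H \times_T \widetilde{T}$ is diagonalizable and surjects onto $H$ with kernel $D$, and the composite $\widetilde{H} \rightarrow H \rightarrow G$ again satisfies Condition~(iii). So the pullback of $P$ to $V$ is trivial.

A trivialization is an $X$-morphism $V \rightarrow P$ which is $\widetilde{H}$-equivariant for the twisted action. The group $D$ acts trivially on the affine variety $P$, so this morphism factors through $X$. The resulting section of $P$ is equivariant for the twisted action of $H$.
\end{proof}

\end{document}
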